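\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}
\usepackage[utf8]{inputenc}

\providecommand{\ZZ}{\mathbb{Z}}
\providecommand{\QQ}{\mathbb{Q}}
\providecommand{\RR}{\mathbb{R}}
\providecommand{\one}{\mathbf{1}}
\providecommand{\cP}{\mathcal{P}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Non-constant symmetric Boolean functions \\ have degree $n - O(n^{0.263})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
 We prove that a non-constant symmetric Boolean function of $n$ variables has degree at least $n - O(n^{0.2625+\epsilon})$, and at least $n - O(n^{1/4+\epsilon})$ under the Riemann hypothesis. The best previous bound, due to Sun and Wang, was $n - O(n^{1/3}(\log n)^{2/3})$; von zur Gathen and Roche conjectured $n - O(1)$.
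 The same exponents hold for integer-valued polynomials with polynomially large range, and for the minimal Fourier degree which governs the learning of symmetric juntas.
\end{abstract}

\section{Introduction} \label{sec:intro}

Von zur Gathen and Roche~\cite{GR} asked how small the degree of a non-constant polynomial can be if it maps $\{0,\ldots,n\}$ into $\{0,1\}$. By symmetrization~\cite{MP}, this is the smallest degree, in the sense of Nisan and Szegedy~\cite{NS}, of a non-constant symmetric Boolean function on $\{0,1\}^n$. Write it as $n - \Gamma(n)$. They conjectured that $\Gamma(n)$ is bounded, and showed that it is at most the distance from $n+1$ down to the nearest prime. With the theorem of Baker, Harman and Pintz~\cite{BHP}, this gives $\Gamma(n) = O(n^{0.525})$. Very recently, Sun and Wang~\cite{SW} proved that $\Gamma(n) = O(n^{1/3}(\log n)^{2/3})$, by an argument which avoids gaps between primes. We lower the exponent:

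\begin{theorem} \label{thm:main}
 For every $\epsilon > 0$ we have $\Gamma(n) = O_\epsilon(n^{0.2625+\epsilon})$. If the Riemann hypothesis holds, then $\Gamma(n) = O_\epsilon(n^{1/4+\epsilon})$.
\end{theorem}

The same problem arises in the work of Filmus and Ihringer~\cite{FI} on juntas on the slice. They consider the largest number $\eta(d)$ of consecutive integers at which a non-constant polynomial of degree at most~$d$ can be Boolean, and record the bounds $2\lceil \frac{d+1}{2} \rceil \leq \eta(d) \leq 2d$. In their notation, Theorem~\ref{thm:main} states that $\eta(d) \leq d + O_\epsilon(d^{0.2625+\epsilon})$.

Our proof returns to primes in short intervals, but pays only the square root of the length of the interval. Call $\theta \in (0,1)$ \emph{admissible} if for some $c > 0$ and all large $x$,
\begin{equation} \label{eq:admissible}
 \pi(x + x^\theta) - \pi(x) \geq c \frac{x^\theta}{\log x}.
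\end{equation}
Baker, Harman and Pintz~\cite{BHP} prove this for $\theta = 0.525$, and a preprint of Li~\cite{Li} announces $\theta = 0.52$. The Riemann hypothesis makes every $\theta \in (1/2,1)$ admissible. We obtain Theorem~\ref{thm:main} from the following statement, which allows an arbitrary range.

\begin{theorem} \label{thm:general}
 Let $\theta$ be admissible, let $\epsilon > 0$, and let $n$ be large enough in terms of $\theta,\epsilon$. If $M \geq 2$ and $f\colon \{0,\ldots,n\} \to \{0,\ldots,M\}$, then
\[
 \deg f \leq \log_2 M \qquad \text{or} \qquad \deg f \geq n - n^\epsilon \bigl(\log M + n^{\theta/2} \sqrt{\log M}\bigr).
\]
\end{theorem}
(When $\log M \geq n^\theta$, this is tight up to the factor $n^\epsilon$; see Section~\ref{sec:discussion}.)

Larger ranges were studied by Cohen, Shpilka and Tal~\cite{CST}. They showed that a non-constant $f$ has degree $n - o(n)$ when $M < n$, and that when $M$ is polynomial in~$n$, the degree is either bounded or at least $n/3 - o(n)$. Theorem~\ref{thm:general} strengthens both results.

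\begin{corollary} \label{cor:range}
 Let $\theta$ be admissible, let $\epsilon > 0$ and $A \geq 1$, and let $n$ be large enough. If $M \leq n^A$, then every $f\colon \{0,\ldots,n\} \to \{0,\ldots,M\}$ satisfies $\deg f \leq A$ or $\deg f \geq n - n^{\theta/2+\epsilon}$. If $M < n$ and $f$ is not constant, then the second alternative holds.
\end{corollary}

A companion problem concerns the bottom of the Fourier spectrum. Shpilka and Tal~\cite{ST} proved the next statement with the bound $O(k^{0.525})$.

\begin{corollary} \label{cor:fourier}
 Let $\theta$ be admissible and $\epsilon > 0$. Every symmetric $F\colon \{0,1\}^k \to \{0,1\}$, other than the constants, parity and its negation, has a non-zero Fourier coefficient $\hat F(S)$ with $1 \leq |S| \leq O_{\theta,\epsilon}(k^{\theta/2+\epsilon})$.
\end{corollary}

Consequently, the algorithm of Mossel, O'Donnell and Servedio~\cite{MOS} learns symmetric $k$-juntas on $n$ variables under the uniform distribution, with confidence $1-\delta$, in time $n^{O(k^{0.263})} \mathrm{poly}(2^k,n,\log(1/\delta))$; see~\cite[Section~2]{KMM} for this implication.

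Several ingredients of the proof have been used before. Sun and Wang~\cite{SW} also work with binomial moments and linear recurrences. Combining the functions $x^j f(x+s)$ by Siegel's lemma, and then exploiting congruences modulo many primes, is the method of Perelli and Zannier~\cite{PZ} in their work related to Ruzsa's conjecture. We count prime factors of binomial coefficients as in Erd\H{o}s's proof of the Sylvester--Schur theorem~\cite{Erdos}. We also use the scaling of vectors due to Barthe~\cite{Barthe} and Forster~\cite{Forster}, which Dvir, Saraf and Wigderson~\cite{DSW} applied to bound the dimension of locally correctable codes. The main new steps are Lemma~\ref{lem:free} and Lemma~\ref{lem:amplification}.

\section{Preliminaries} \label{sec:prel}

Intervals such as $[0,N]$ and $[a,a+y)$ consist of integers, and the length of an interval is its number of elements. Logarithms are natural unless a base is shown. We write $\ord_p$ for the $p$-adic valuation and $\one_A$ for the indicator function of~$A$.

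\paragraph{Degree and gap.} The \emph{degree} of $g\colon [0,N] \to \RR$ is the degree of the polynomial of degree at most~$N$ which interpolates it, and its \emph{norm} is $\|g\| = \max_x |g(x)|$. For $1 \leq t \leq N$, we say that $g$ \emph{has gap~$t$} if $\deg g \leq N-t$. A non-zero function with gap~$t$ has at most $N-t$ zeros, so its support has more than $t$ points.

Let $w(x) = (-1)^x \binom{N}{x}$. If $F$ is a polynomial of degree at most $N$, then $\sum_x w(x) F(x)$ is $\pm N!$ times the coefficient of $x^N$ in~$F$. Hence $g$ has gap~$t$ if and only if
\begin{equation} \label{eq:moments}
 \sum_{x=0}^N w(x) g(x) q(x) = 0 \quad \text{for all polynomials $q$ of degree less than $t$}.
\end{equation}
For $0 \leq a \leq x \leq N$, the weights are related by
\begin{equation} \label{eq:ratio}
 \frac{w(x)}{w(a)} = \pm \prod_{u=a}^{x-1} \frac{N-u}{u+1}.
\end{equation}

Suppose that $f\colon [0,n] \to [0,M]$ has degree $d \geq 1$. Its $d$th difference with step~$1$ is a non-zero integer, so its $d$th difference with step $\lfloor n/d \rfloor$ has absolute value at least $\lfloor n/d \rfloor^d$. Therefore
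\begin{equation} \label{eq:low-degree}
 \lfloor n/d \rfloor^d \leq 2^{d-1} M.
\end{equation}

\paragraph{Rank.} Given functions $g_1,\ldots,g_m$ on $[0,N]$ and a set $A \subseteq [0,N]$, let $\rk(A)$ be the rank of the vectors $v_x = (g_1(x),\ldots,g_m(x))$ for $x \in A$. For a positive integer $\Delta$, a set $T$ is \emph{$\Delta$-sparse} if $|A| \leq \Delta \rk(A)$ for all $A \subseteq T$. The Rado--Horn theorem (see~\cite{Horn,Edmonds}) states that a $\Delta$-sparse set is a union of $\Delta$ sets on each of which the vectors $v_x$ are linearly independent.

\paragraph{Siegel's lemma.} A homogeneous system of $k$ linear equations in $k+c$ unknowns, where $c \geq 1$, whose coefficients are integers of absolute value at most $B \geq 1$, has a non-zero integer solution with entries of absolute value at most $((k+c)B)^{k/c}$; see~\cite[Section~2.9]{BG}. We use this in the following form.

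\begin{lemma} \label{lem:siegel}
 Let $g_1,\ldots,g_m$ be integer-valued functions of norm at most $B \geq 1$. Suppose that $\rk(A) \leq k$, that $c \geq 1$, and that $k + c \leq m$. Then there are $m-k-c+1$ linearly independent vectors $\lambda \in \ZZ^m$ for which $\sum_i \lambda_i g_i$ vanishes on $A$ and has norm at most $(mB)^{1+k/c}$.
\end{lemma}
\begin{proof}
 Vanishing on $A$ is equivalent to vanishing on a suitable set of at most $k$ points of~$A$. So any $k+c$ indices support a non-zero $\lambda$ with the required properties. Choose such a $\lambda$, discard an index at which it is non-zero, and repeat as long as $k+c$ indices remain. The resulting vectors form a triangular system.
\end{proof}

\section{Main theorem} \label{sec:main}

Fix an admissible $\theta$ and a number $0 < \epsilon < 1$. Implied constants may depend on $\theta,\epsilon$, and $N$ is assumed to be large in terms of them. Until Section~\ref{sec:completion} all functions have domain $[0,N]$, and $t,G$ are integers satisfying
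\begin{equation} \label{eq:parameters}
 N^\theta \leq G \leq N^{1-\epsilon}, \qquad N^\epsilon \leq t \leq \frac{G}{\log^2 N}.
\end{equation}
We also put
\[
 \delta = \epsilon/20, \qquad H = \lceil \log_2 (N+1) \rceil + 1, \qquad W(b) = \{ x \in [0,N] : \min(x,N-x) < b \}.
\]
Thus $W(b)$ consists of the first $b$ and the last $b$ points of the domain. A function is \emph{short} if it is integer-valued, has gap~$t$, and has norm at most $e^t$.

A function $f$ with a large gap and a small norm gives rise to almost $t^2$ short functions of the form $x^j f(x+s)$. We will see that the primes constrain short functions on a window of roughly $G$ points at the boundary of their support. When $t^2$ is somewhat larger than $G$, these two facts are in conflict. The argument has four parts:
\begin{enumerate}
 \item Separation: Every subset of the window has a large subset $T'$ such that a short function which vanishes at the other points near the ends also vanishes on $T'$.
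 \item Amplification: On a sparse set, the products of functions of small norm with low powers of $x$ have almost full rank.
 \item Elimination: The first two parts force the existence of large sets of small rank. By removing them one at a time, we show that any $t$ functions with gap $2t$ and small norm are linearly dependent near the boundary of their joint support.
 \item Completion: We apply this to the shifts of a single function.
\end{enumerate}

\subsection{Separation} \label{sec:separation}

The basic operation is to cut off the initial piece of a short function. This is possible when the weights on the rest of the support have many common prime factors.

\begin{lemma} \label{lem:cut}
 Let $y \geq t$ and $0 \leq a \leq N-y$, and let $g$ be a short function which vanishes on $[0,a)$. Let $\cP$ be a set of primes whose product exceeds $N^{3y}$. Suppose that $\ord_p w(x) > \ord_p w(a)$ for every $p \in \cP$ and every $x \geq a+y$ in the support of $g$. Then $g \one_{[a,a+y)}$ is short.
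\end{lemma}
\begin{proof}
 It suffices to verify~\eqref{eq:moments} for $q(x) = \binom{x-a}{i}$, where $0 \leq i < t$. Let $D = (a+1)\cdots(a+y)$ and
\[
 \sigma = D \sum_{a \leq x < a+y} \frac{w(x)}{w(a)} g(x) q(x) = -D \sum_{x \geq a+y} \frac{w(x)}{w(a)} g(x) q(x);
\]
 the two sums agree because $g$ has gap~$t$. In the first sum, \eqref{eq:ratio} shows that $Dw(x)/w(a)$ is an integer of absolute value at most $N^y$. Also $|g(x)| \leq e^t \leq N^y$, and the values $q(x)$ are non-negative integers adding up to $\binom{y}{i+1} \leq N^y$. So $\sigma$ is an integer and $|\sigma| \leq N^{3y}$. The second sum shows that every $p \in \cP$ divides $\sigma$. Hence $\sigma = 0$.
\end{proof}

If the support of $g$ is already confined to a short interval, then $\cP$ can consist of prime factors of the numbers $N-u$, and these are easy to find. The difficulty is that they might cancel against the denominators in~\eqref{eq:ratio}. We show that this happens only at a few places.

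Let $C = \lceil 20/\epsilon^2 \rceil$. Choose an integer $K \geq C^{6/\delta}$, and then an integer $L \geq 1$ such that $KL+1 \leq K^{L\delta/6}$. These constants depend only on $\epsilon$, and
\begin{equation} \label{eq:loss}
 E := C^L (KL+1) \leq K^{L\delta/3}.
\end{equation}
A point $a \in [0,N/2]$ is \emph{$y$-good} if $g\one_{[a,a+y)}$ is short for every short $g$ supported on
\[
 [a,a+y) \cup [a+Cy,a+Ky).
\]
Otherwise it is \emph{$y$-bad}.

\begin{lemma} \label{lem:bad}
 Let $y$ be an integer with $t \leq y \leq K^L G$. If a set of $y$-bad points lies in an interval of length $K^L y$, and any two of its points are at least $Cy$ apart, then it has at most $K$ points.
\end{lemma}
\begin{proof}
 Let $Z = (K^L+C)y$, so that $Z \geq N^\epsilon$. For $a \in [0,N/2]$, let $\cP(a)$ be the set of primes $p > Z$ which divide $N-u$ for some $u \in [a+y,a+Cy)$. Since $y = O(N^{1-\epsilon})$,
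\[
 \binom{N-a-y}{(C-1)y} \geq \left( \frac{N-a-y}{(C-1)y} \right)^{(C-1)y} \geq N^{\epsilon(C-1)y/2}.
\]
 By Legendre's formula, every prime power dividing this binomial coefficient is at most $N$. So it has at least $\epsilon(C-1)y/2$ distinct prime factors, each of which divides one of the numbers $N-u$ above. As $\pi(Z) = o(y)$, we get
\[
 |\cP(a)| \geq \epsilon(C-1)y/2 - y \geq 8y/\epsilon.
\]

 Let $Q = \prod_{|i| < Ky} (N+1+i)$. Suppose that $p \in \cP(a)$ divides $u'+1$ for some $u' \in [a,a+Ky)$. Then $p$ divides $(N-u) + (u'+1)$ for some $u$ with $|u'-u| < Ky$, and so $p$ divides $Q$. By~\eqref{eq:ratio}, any $p \in \cP(a)$ which does not divide $Q$ therefore satisfies $\ord_p w(x) > \ord_p w(a)$ for all $x \in [a+Cy,a+Ky)$. If there are at least $4y/\epsilon$ such primes then their product exceeds $N^{4y}$, and $a$ is $y$-good by Lemma~\ref{lem:cut}. Thus if $a$ is $y$-bad, then at least $4y/\epsilon$ primes of $\cP(a)$ divide $Q$.

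 As $a$ ranges over the given set, the intervals $[a+y,a+Cy)$ are disjoint, and all of them lie in one interval of length $Z$. Hence the sets $\cP(a)$ are disjoint. On the other hand, $Q$ is a product of fewer than $2Ky$ positive integers below $2N$, so it has at most $2Ky \cdot (2/\epsilon)$ prime factors larger than $Z$. The given set thus has at most $K$ points.
\end{proof}

Call a set \emph{free} if it does not contain the support of any non-zero short function. By cutting at many scales, we find large free subsets of arbitrary sets.

\begin{lemma} \label{lem:free}
 If $T \subseteq [0,N/2]$ lies in an interval of length $G$, then $T$ has a free subset of size at least $N^{-\delta/2}|T|$.
\end{lemma}
\begin{proof}
 A \emph{$y$-cell} is an interval $[sy,(s+1)y)$, where $s \geq 0$ is an integer, called its index. We prove by induction on $j$, as long as $tK^{Lj} \leq K^L G$, that every $T \subseteq [0,N/2]$ lying in a $tK^{Lj}$-cell has a free subset of size at least $|T|/E^j$. This suffices: for the least $j$ with $tK^{Lj} \geq G$, one such cell contains half of the set in the statement, and $E^j \leq N^{\delta/3}$ by~\eqref{eq:loss}.

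 When $j = 0$, the set $T$ has at most $t$ points, and so is free. Suppose that $j \geq 1$, and let $y_i = tK^{Lj-i}$ for $0 \leq i \leq L$. For $i = 1,\ldots,L$ in turn, classify the remaining points by the index of their $y_i$-cell modulo $C$, and keep the largest class. This leaves a set $T_1$ of size at least $|T|/C^L$. For each $i \geq 1$, the left endpoints of the $y_i$-cells meeting $T_1$ are at least $Cy_i$ apart, so by Lemma~\ref{lem:bad} at most $K$ of them are $y_i$-bad. Cut $T_1$ immediately to the right of each cell with a bad left endpoint, at all $L$ scales, and let $T_2$ be the largest of the at most $KL+1$ parts. Then $|T_2| \geq |T|/E$. For each $i \geq 1$, every $y_i$-cell meeting $T_2$ has a $y_i$-good left endpoint, with the possible exception of the rightmost such cell.

 Let $g$ be a short function supported on $T_2$. We claim that $g\one_J$ is short for every $y_i$-cell $J$ and every $0 \leq i \leq L$. This is clear for $i = 0$. Suppose that it holds for $i-1$, and let $g' = g\one_{J'}$, where $J'$ is a $y_{i-1}$-cell meeting $T_2$. Let $J = [a,a+y_i)$ be the leftmost $y_i$-cell in $J'$ which meets $T_2$. If it is the only one, then $g\one_J = g'$. Otherwise $a$ is $y_i$-good, and $g'$ is supported on $[a,a+y_i) \cup [a+Cy_i,a+Ky_i)$. So $g\one_J$ is short, and hence so is $g' - g\one_J$. We repeat this with the latter function and the next cell, until $J'$ is exhausted. This proves the claim.

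 Now apply the induction hypothesis to the intersection of $T_2$ with each $y_L$-cell. The union of the resulting sets has size at least $|T|/E^j$, and by the claim it is free.
\end{proof}

To apply Lemma~\ref{lem:free}, we have to detach a piece near one end of the domain from the middle of the domain, where nothing is known about the function. This is the only use of~\eqref{eq:admissible}.

\begin{lemma} \label{lem:separation}
 Let $0 \leq b \leq b' \leq b+HG$ be integers, and let $T \subseteq W(b') \setminus W(b)$. There is a set $T' \subseteq T$ of size at least $N^{-\delta}|T|$ such that every short function which vanishes on $W(b'+G) \setminus T'$ also vanishes on $T'$.
\end{lemma}
\begin{proof}
 We may assume that $T$ is non-empty. The reflection $x \mapsto N-x$ preserves shortness and the sets $W(\cdot)$, so we may also assume that at least half of $T$ lies in $[0,N/2]$. This part of $T$ is contained in $[b,b')$. Let $y = \lfloor G/\log^2 N \rfloor \geq t$. Since $[b,b')$ is covered by $O(\log^3 N)$ intervals of length $y$, there is a set $T_0 \subseteq T \cap [0,N/2]$ of size at least $N^{-\delta/2}|T|$ which is contained in $[a,a+y)$, where $a = \min T_0 < b'$. Let $T'$ be the free subset of $T_0$ given by Lemma~\ref{lem:free}.

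 Let $g$ be a short function vanishing on $W(b'+G) \setminus T'$. It suffices to show that $g\one_{T'}$ is short. If $W(b'+G) = [0,N]$ then $g\one_{T'} = g$. Otherwise $b'+G \leq N/2$. In this case $g$ vanishes on $[0,a)$, we have $g\one_{[a,a+y)} = g\one_{T'}$, and the rest of the support of $g$ lies in $[b'+G,N-b'-G]$.

 Let $\cP$ be the set of primes in $(N-b'-G,N-b']$. Each $p \in \cP$ exceeds $N/2$, so $\ord_p N! = 1$. Since $N-a \geq p$, we have $\ord_p w(a) = 0$. For $x \in [b'+G,N-b'-G]$, both $x$ and $N-x$ are less than $p$, so $\ord_p w(x) = 1$. Applying~\eqref{eq:admissible} to $\lfloor G/N^\theta \rfloor$ disjoint subintervals shows that the product of the primes in $\cP$ is $e^{\Omega(G)}$, which exceeds $N^{3y}$. Lemma~\ref{lem:cut} completes the proof.
\end{proof}

\subsection{Amplification} \label{sec:amplification}

In this subsection $g_1,\ldots,g_m$ are integer-valued functions, and rank and sparsity refer to them. We want to show that on a $\Delta$-sparse set, the products $x^j g_i(x)$, with $j$ ranging a little beyond $\Delta$, have almost full rank. This fails without a bound on the norms, as the example $g_i(x) = x^i$ shows. We will use that bound to show that low powers of $x$ almost decouple the residue classes modulo a small prime. First we find a prime for which most residue classes are almost independent.

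The following lemma is a form of the theorem of Barthe~\cite{Barthe} and Forster~\cite{Forster}. We include the short proof.

\begin{lemma} \label{lem:scaling}
 If $T$ is $\Delta$-sparse, then there are unit vectors $u_x$ ($x \in T$) in a Euclidean space such that $(u_x)_{x \in A}$ has rank $\rk(A)$ for all $A \subseteq T$, and
\[
 \sum_{y \in T} \langle u_x,u_y \rangle^2 \leq 2\Delta \quad \text{for all } x \in T.
\]
\end{lemma}
\begin{proof}
 We work in the span of the vectors $v_x$, $x \in T$. By the Rado--Horn theorem, $T$ is covered by sets $B_1,\ldots,B_\Delta \subseteq T$, each of which indexes a basis. Let $\gamma_x \geq 1/\Delta$ be the fraction of these sets which contain $x$. For $s \in \RR^T$ put
\[
 S(s) = \sum_{x \in T} e^{s_x} v_x v_x^\top, \qquad \Phi(s) = \log \det S(s) - \sum_{x \in T} \gamma_x s_x.
\]
 Discarding the terms outside $B_i$ gives $\log \det S(s) \geq c_i + \sum_{x \in B_i} s_x$, where $c_i$ is independent of $s$. Averaging over $i$ shows that $\Phi$ is bounded below. Therefore $\Phi(s) + \frac{1}{2\Delta} \sqrt{1+|s|^2}$ attains a minimum, at which $|\nabla \Phi(s)| \leq \frac{1}{2\Delta}$.

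 For this $s$, let $z_x = e^{s_x/2} S(s)^{-1/2} v_x$. Then $\sum_x z_x z_x^\top$ is the identity, and $\partial \Phi/\partial s_x = |z_x|^2 - \gamma_x$, so that $|z_x|^2 \geq \frac{1}{2\Delta}$. The vectors $u_x = z_x/|z_x|$ have the required ranks, and
\[
 \sum_{y \in T} \langle u_x,u_y \rangle^2 \leq 2\Delta \sum_{y \in T} \langle u_x,z_y \rangle^2 = 2\Delta. \qedhere
\]
\end{proof}

Two distinct points are rarely congruent modulo a random prime. After scaling, this information about pairs is enough to control the ranks of entire residue classes.

\begin{lemma} \label{lem:classes}
 Let $T$ be $\Delta$-sparse, where $\Delta \leq N$, and let $1/N \leq \alpha < 1$. There is a prime $\ell = O(\alpha^{-1} \Delta \log^2 N)$ such that the sets $T_c = \{ x \in T : x \equiv c \pmod{\ell} \}$ satisfy
\[
 \sum_{c=0}^{\ell-1} \rk(T_c) \geq (1-\alpha)|T|.
\]
\end{lemma}
\begin{proof}
 Take the vectors $u_x$ from Lemma~\ref{lem:scaling}, and consider the first $r = \lceil 2\alpha^{-1}\Delta \log_2 N \rceil$ primes, all of which are $O(r \log N)$. The difference of two distinct points of $T$ is divisible by at most $\log_2 N$ primes. So for one of our primes $\ell$,
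\[
 \sum_{c} \sum_{\substack{x,y \in T_c \\ x \neq y}} \langle u_x,u_y \rangle^2 \leq \frac{\log_2 N}{r} \cdot 2\Delta|T| \leq \alpha|T|.
\]
 Let $U_c$ be the Gram matrix of $(u_x)_{x \in T_c}$. Each of its non-zero eigenvalues $\lambda$ satisfies $2\lambda - \lambda^2 \leq 1$, and so
\[
 \rk(T_c) \geq 2\tr U_c - \tr U_c^2 = |T_c| - \sum_{\substack{x,y \in T_c \\ x \neq y}} \langle u_x,u_y \rangle^2.
\]
 Summing over $c$ gives the result.
\end{proof}

We now separate the residue classes by polynomials which are $\ell$-adically small on all classes but one.

\begin{lemma} \label{lem:amplification}
 Under the assumptions of Lemma~\ref{lem:classes}, suppose further that $m \leq N$ and that $\|g_i\| \leq e^h$ for all $i$, where $h \geq \log N$.

 For some $I = O(\alpha^{-2} \Delta h \log^2 N)$, the restrictions to $T$ of the functions $x^j g_i(x)$, where $0 \leq j \leq I$ and $1 \leq i \leq m$, span a space of dimension at least $(1-2\alpha)|T|$.
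\end{lemma}
\begin{proof}
 Let $\ell$ and $T_c$ be as in Lemma~\ref{lem:classes}, and let $\rho = \sum_c \rk(T_c)$. Put $s = \lceil 3h/\alpha \rceil$ and $I = \ell s$. The polynomial
\[
 P_c(x) = \prod_{\substack{0 \leq c' < \ell \\ c' \neq c}} (x-c')^s
\]
 has degree at most $I$. Its values are prime to $\ell$ on $T_c$, and divisible by $\ell^s$ on the other classes.

 For each $c$, choose a non-singular square submatrix $A_c$ of order $\rk(T_c)$ in the matrix $(g_i(x))$ with rows $i \leq m$ and columns $x \in T_c$. Then $|\det A_c| \leq (Ne^h)^{\rk(T_c)} \leq 2^{3h\rk(T_c)}$. Form a $\rho \times \rho$ integer matrix $X$ as follows. Its columns correspond to the columns of all the $A_c$, and for each $c$ and each row $i$ of $A_c$, it has a row listing the values of $P_c(x) g_i(x)$. It suffices to show that $X$ has rank at least $(1-\alpha)\rho$.

 We have $X \equiv D \pmod{\ell^s}$, where $D$ is block diagonal, and its block $c$ is $A_c$ with the columns multiplied by integers prime to $\ell$. Thus $\ord_\ell \det D \leq 3h\rho$. Choose unimodular integer matrices $U,V$ such that $UDV$ is diagonal, with entries $d_1,\ldots,d_\rho$. At most $3h\rho/s \leq \alpha\rho$ of these entries are divisible by $\ell^s$. Consider the principal submatrix of $UXV$ on the remaining indices $j$, and divide its row $j$ by $d_j$. The result has $\ell$-integral entries, and is congruent to the identity modulo $\ell$. So this submatrix is non-singular, as required.
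\end{proof}

\subsection{Elimination} \label{sec:elimination}

Let $\nu = N^\delta$ and $\alpha = 1/(8\nu)$. In this subsection $h$ is a number satisfying
\begin{equation} \label{eq:height}
 h \geq \log N, \qquad t^2 \geq N^\epsilon G h = \nu^{20} G h.
\end{equation}
Amplification says that the products $x^j g_i(x)$ have almost full rank on a sparse set, whereas separation prevents short functions from having almost full rank. It follows that the joint support of the $g_i$ is far from sparse.

\begin{lemma} \label{lem:low-rank}
 Let $g_1,\ldots,g_m$, where $m \leq N$, be integer-valued functions with gap $2t$ and norm at most $\exp(\nu^3 h)$, all vanishing on $W(b)$. For $1 \leq i \leq H$, let $T_i$ be the set of points of $W(b+iG)$ at which at least one of the functions is non-zero, and suppose that $T_1 \neq \emptyset$.

 There are an index $i \leq H$ and a set $F \subseteq T_i$ such that $|F| > \alpha|T_i|$ and $\rk(F) \leq t/\nu^5$.
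\end{lemma}
\begin{proof}
 Since $|T_1| \geq 1$ and $|T_H| \leq N+1 \leq 2^{H-1}$, some index $2 \leq i \leq H$ satisfies $|T_i| \leq 2|T_{i-1}|$. Let $T = T_i$. Lemma~\ref{lem:separation}, applied to $T_{i-1}$ with $b' = b+(i-1)G$, gives a set $T' \subseteq T$ of size at least $4\alpha|T|$ such that every short function vanishing on $W(b+iG) \setminus T'$ vanishes on $T'$.

 Let $\Delta = \lceil 2HG\nu^5/t \rceil$. By~\eqref{eq:parameters}, $\Delta = O(\nu^5 (G/t) \log N)$ and $\Delta \leq N$. Choose $F \subseteq T$ which maximizes $|F| - \Delta\rk(F)$. Comparison with the empty set gives $\rk(F) \leq |F|/\Delta \leq 2HG/\Delta \leq t/\nu^5$. For $A \subseteq T \setminus F$, comparison with $F \cup A$ gives
\[
 |A| \leq \Delta(\rk(F \cup A) - \rk(F)) \leq \Delta\rk(A),
\]
 so $T \setminus F$ is $\Delta$-sparse.

 Assume that $|F| \leq \alpha|T|$. Applying Lemma~\ref{lem:amplification} to $T \setminus F$, we find $\rho \geq (1-3\alpha)|T|$ products $x^j g_l(x)$ which are linearly independent on $T$, and in which $j \leq I$. By~\eqref{eq:height},
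\[
 I = O(\nu^2 \cdot \Delta \cdot \nu^3 h \log^2 N) = O\bigl(\nu^{10} (Gh/t) \log^3 N\bigr) = O(\nu^{-10} t \log^3 N).
\]
 In particular $I \leq t$, so these products have gap~$t$.

 Apply Lemma~\ref{lem:siegel} to the products, with $k = |T \setminus T'| \leq (1-4\alpha)|T|$ and $c = \rho - k \geq \alpha|T|$. As $\rho \leq |T|$, we have $1 + k/c \leq 1/\alpha$. We obtain a non-trivial integer combination $g$ of the products which vanishes on $T \setminus T'$, and whose norm has logarithm at most
\[
 8\nu \bigl(\log (N+1) + I \log N + \nu^3 h\bigr) \leq t;
\]
 here we used $\log N \leq h \leq t/\nu^{20}$. So $g$ is short. It vanishes on $W(b+iG) \setminus T$ since all the $g_l$ do, and therefore it also vanishes on $T'$. Thus $g$ vanishes on all of $T$, which contradicts the linear independence of the products.
\end{proof}

A set of small rank can be removed from the support at a small cost in dimension and norm. Doing so repeatedly gives our main estimate.

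\begin{lemma} \label{lem:dependent}
 Let $b \geq 0$. Any $t$ integer-valued functions with gap $2t$ and norm at most $e^h$ which vanish on $W(b)$ are linearly dependent on $W(b+G)$.
\end{lemma}
\begin{proof}
 Assume that they are independent on $W(b+G)$. Let $s = \lceil \nu^2 \rceil$, $k = \lfloor t/\nu^5 \rfloor \geq 1$ and $c = sk$. We perform the following step $s$ times: take the set $F$ which Lemma~\ref{lem:low-rank} provides for the current family of functions, and replace the family by the combinations vanishing on $F$ which Lemma~\ref{lem:siegel} provides.

 We check that the steps can be carried out. The functions keep having gap $2t$, vanishing on $W(b)$, and being independent on $W(b+G)$. Their number drops by at most $s(k+c) = O(t/\nu)$ in total, so it is always at least $t/2 \geq k+c$. In particular, $T_1$ is never empty. If $e^{h_j}$ is the bound on the norms after $j$ steps, then we can take $h_0 = h$ and $h_{j+1} = (1+1/s)(h_j + \log N)$. Hence for $j \leq s$,
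\[
 h_j \leq (1+1/s)^j (h + j\log N) \leq 3(s+1)h \leq \nu^3 h.
\]

 In each step none of the sets $T_1,\ldots,T_H$ grows, and one of them loses more than an $\alpha$ fraction of its points. After $s$ steps we therefore have
\[
 1 \leq \prod_{i=1}^H |T_i| \leq (1-\alpha)^s (N+1)^H \leq \exp\bigl(-\nu/8 + O(\log^2 N)\bigr) < 1,
\]
 which is impossible.
\end{proof}

\subsection{Completion} \label{sec:completion}

If a non-zero function begins and ends with $t$ zeros, then $t$ of its shifts form a triangular system, which Lemma~\ref{lem:dependent} forbids. Siegel's lemma supplies the zeros.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
 We prove the theorem with $7\epsilon$ in place of $\epsilon$, assuming, as we may, that $\theta \leq 1-6\epsilon$. Let $\mu = \log(nM)$, and note that $\mu = O(\log n \cdot \log M)$. If $\mu > n^{1-6\epsilon}$ then $n^{7\epsilon} \log M \geq n$, and there is nothing to prove. Otherwise, put
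\[
 Y = \max(\mu,n^\theta), \quad G = \lceil n^{4\epsilon} Y \rceil, \quad t = \lceil n^{3\epsilon} \sqrt{\mu Y} \rceil, \quad h = 2\mu, \quad N = n-5t+2.
\]
 Then $t = o(n)$, and \eqref{eq:parameters} and~\eqref{eq:height} hold for large $n$. Also $7t \leq n^{7\epsilon}(\log M + n^{\theta/2}\sqrt{\log M})$. It therefore suffices to show that if $\deg f \leq n-7t$, then $\deg f \leq \log_2 M$.

 Let $n' = n-4t+1$. Lemma~\ref{lem:siegel}, with $k = c = 2t$, gives integers $\lambda_s$, not all zero, such that
\[
 \varphi(x) = \sum_{s=0}^{4t-1} \lambda_s f(x+s), \qquad x \in [0,n'],
\]
 vanishes at the first $t$ and the last $t$ points of $[0,n']$, and has norm at most $(4tM)^2 \leq e^h$.

 We claim that $\varphi = 0$. If not, let $u \geq t$ be the minimum of $\min(x,n'-x)$ over the support of $\varphi$. Reflecting if necessary, we may assume that $\varphi(u) \neq 0$. For $0 \leq j < t$, define $g_j(x) = \varphi(x+j)$ on $[0,N] = [0,n'-t+1]$. These functions have degree at most $n-7t \leq N-2t$ and norm at most $e^h$. With $b = u-t+1$, they are all supported on $[b,n'-u] = [b,N-b]$, that is, they vanish on $W(b)$. The first point in the support of $g_j$ is $u-j$. These $t$ points are distinct and lie in $W(b+G)$, so the $g_j$ are linearly independent on $W(b+G)$. This contradicts Lemma~\ref{lem:dependent}.

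 Since $\deg f \leq n'$, the equation $\sum_s \lambda_s f(x+s) = 0$ holds as an identity of polynomials. Write $\sum_s \lambda_s z^s = (z-1)^j R(z)$, where $R(1) \neq 0$ and $j < 4t$, and substitute the shift operator for $z$. The factor $R$ preserves the degree of a polynomial, and the factor $(z-1)^j$ annihilates only polynomials of degree less than $j$. Hence $d = \deg f < 4t \leq n/4$. If $d \geq 1$, then~\eqref{eq:low-degree} gives $4^d \leq 2^{d-1}M$, and so $d \leq \log_2 M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
 Theorem~\ref{thm:general}, with $\epsilon/2$ in place of $\epsilon$ and $\max(M,2)$ in place of $M$, shows that $d = \deg f$ satisfies $d \geq n - n^{\theta/2+\epsilon}$ or $d \leq A\log_2 n$. In the latter case, if $d \geq 1$ then~\eqref{eq:low-degree} gives $(n/(4d))^d \leq n^A$. So $d \leq A + o(1)$, and since $d$ is an integer, $d \leq A$ for large $n$. When $M < n$ we can take $A = 1$, and \eqref{eq:low-degree} rules out $d = 1$.
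\end{proof}

Theorem~\ref{thm:main} is the case $M = 1$ of Corollary~\ref{cor:range}. For the remaining corollary we use a reduction of Kolountzakis, Markakis and Mehta~\cite{KMM}.

\begin{proof}[Proof of Corollary~\ref{cor:fourier}]
 We may assume that $k$ is large and that $\epsilon < 1/2$. Let $r = \lceil k^{\theta/2+\epsilon} \rceil$, and let $F_j$ be the value of $F$ on inputs of weight $j$. Suppose that $\hat F(S) = 0$ whenever $1 \leq |S| \leq r$. Then fixing $r$ coordinates does not change the mean of $F$, so $\sum_j \binom{k-r}{j} F_{j+s}$ is the same for $s = 0,\ldots,r$. This says that all differences of order $k-r$ of the function
\[
 f(j) = 1 + (-1)^j (F_{j+1} - F_j), \qquad j \in [0,k-1],
\]
 vanish, that is, $\deg f \leq k-1-r$. Since $f$ takes values in $\{0,1,2\}$, Corollary~\ref{cor:range} shows that it is constant. So the sequence $F_j$ is constant or alternating, contrary to assumption.
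\end{proof}

\section{Discussion} \label{sec:discussion}

\paragraph{Optimality.}
The term $\log M$ in Theorem~\ref{thm:general} is necessary, as a standard counting argument shows (compare~\cite{CST}). Let $1 \leq t \leq n/4$, and consider the equations~\eqref{eq:moments} for $N = n$ and $q(x) = \binom{x}{i}$, $i < t$, imposed on a function supported on $(n/2,n]$. Their coefficients are at most $3^n$ in absolute value, so Siegel's lemma gives a non-zero integer solution of norm at most $(n3^n)^{4t/n} \leq 6^{4t}$. It has more than $n/2$ zeros. After adding a constant, we get a function with $M = 2 \cdot 6^{4t}$ and
\[
 n/2 < \deg f \leq n - t = n - \Omega(\log M).
\]
So Theorem~\ref{thm:general} is tight up to the factor $n^\epsilon$ when $n^\theta \leq \log M \leq n/4$.

For Boolean functions, the conjecture $\Gamma(n) = O(1)$ remains open. We do not expect the present argument to go below $n^{\theta/2}$: it has about $t^2$ auxiliary functions at its disposal, and needs them to outnumber the points of a window long enough to contain many primes.

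\paragraph{Extensions.}
Theorem~\ref{thm:main} holds, with a constant depending on $A$, for functions with values in any fixed finite set $A \subseteq \RR$. Indeed, some $\QQ$-linear map $\RR \to \QQ$ sends $A$ injectively into $\ZZ$. By~\eqref{eq:moments}, composing with this map does not increase the degree, so Corollary~\ref{cor:range} applies after adding a constant. The corresponding analog of $\eta(d)$ is the quantity in terms of which Filmus~\cite{Filmus} expresses the junta threshold for $A$-valued functions on the slice.

We end with two questions:
\begin{enumerate}
 \item Is $\Gamma(n) \leq n^{1/4+o(1)}$ unconditionally? Lemma~\ref{lem:free} uses only Chebyshev's bound on the number of primes, so the obstacle lies entirely in Lemma~\ref{lem:separation}.
 \item Can the second alternative of Theorem~\ref{thm:general} be improved to $\deg f \geq n - O(\log M)$? By the example above this would be best possible, and it contains the conjecture of von zur Gathen and Roche.
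\end{enumerate}

\end{document}
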